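\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HHs}{\underline{\mathrm{HH}}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\Tt}{\mathrm T_\theta}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\CatDef}{CatDef}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
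\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ob}{ob}

\title{The kernel of the commutative-to-noncommutative period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore has shown that the period map from deformations of a scheme $X$ to deformations of $\QC(X)$ induces the dual HKR maps $\rH^j(X,\mathbf T_X)\to\HH^{j+1}(X)$, and that these are injective for $j<p$ over a field of characteristic $p$. We prove that over any base ring the kernel is annihilated by $\lcm(1,\dots,j)$. No smaller integer suffices, even for smooth projective schemes with trivial canonical bundle, and there is a corresponding optimal bound for derived schemes. Over an algebraically closed field of characteristic $p$, the kernel is nonzero for some smooth projective $d$-fold exactly when $d>p$ and $p\le j\le d$. In characteristic $2$, injectivity on obstruction spaces fails for a threefold with trivial canonical bundle.
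\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A deformation of a derived scheme $X$ induces a deformation of the linear $\infty$-category $\QC(X)$. Over a field $k$, Moore \cite{Moo} studies the resulting \emph{period map} $\theta\colon\Def_X\to\CatDef_{\QC(X)}$ and identifies its derivative
\[\Tt\colon \mathrm R\Gamma(X,\mathbf T_{X/k})[1]\longrightarrow\HH^\bullet(X/k)[2]\]
with the dual of the Hochschild--Kostant--Rosenberg (HKR) map. The groups
\[\kappa^j(X)=\ker\big(\pi_{1-j}\Tt\colon \rH^j(X,\mathbf T_{X/k})\longrightarrow\HH^{j+1}(X/k)\big)\]
measure how much deformation theory is lost on passing from $X$ to $\QC(X)$. For instance, the vanishing of $\kappa^2$ makes liftability along small extensions a derived invariant.

According to \cite[Theorem A]{Moo}, the groups $\kappa^j(X)$ of a qcqs derived $k$-scheme all vanish in characteristic $0$, and whenever the HKR filtration splits. In characteristic $p$, they vanish for $n+j<p$ if $X$ is $n$-truncated. For weak Calabi--Yau varieties, the same theorem restates their vanishing in terms of certain differentials in the HKR spectral sequence.

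In this paper we find the optimal form of this injectivity estimate over an arbitrary base ring. We also determine all degrees and dimensions in which injectivity can fail for smooth projective varieties.

\subsection{Statement of results}
The map $\Tt$ and the groups $\kappa^j(X)$ make sense over any commutative ring; see \S\ref{period}. Put $\ell(N)=\lcm(1,2,\dots,N)$, with the convention that $\ell(N)=1$ for $N\le0$.

\begin{mainthm}\label{thm-A}
Let $R$ be a commutative ring and $X$ a qcqs derived $R$-scheme.
\begin{enumerate}
\item The map $\Tt\colon \mathrm R\Gamma(X,\mathbf T_{X/R})[1]\to\HH^\bullet(X/R)[2]$ is the dual HKR map.
\item If $X$ is $n$-truncated, then $\kappa^j(X)$ is annihilated by $\ell(n+j)$ for every $j\in\Z$.
\item The integer $\ell(n+j)$ is optimal for every $n\ge0$ and $j\in\Z$. More precisely, let $p^r\le n+j$ be a prime power and $k$ an algebraically closed field of characteristic $p$. Then there is a proper, $n$-truncated derived $W_r(k)$-scheme $Y$ such that $\kappa^j(Y)$ contains an element of order $p^r$. When $n=0$, it can be chosen smooth and projective with trivial canonical bundle.
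\end{enumerate}
\end{mainthm}

The integer $\ell(N)$ is prime to $p$ exactly when $N<p$, so over a field (2) specialises to Moore's estimate. The case $r=1$ of (3) shows that injectivity can fail in every degree outside his range, for every $p$ and $n$. Our second theorem takes the dimension into account as well.

\begin{mainthm}\label{thm-B}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d,j$ be integers.
\begin{enumerate}
\item There is a smooth projective $k$-variety $X$ of dimension $d$ with $\kappa^j(X)\ne0$ if and only if
\[d>p\qquad\text{and}\qquad p\le j\le d.\]
\item For $(d,j)$ in this range, $X$ can be chosen to be a weak Calabi--Yau variety if $p=2$, or if $d\ge2(p^{2p}+p)$.
\end{enumerate}
\end{mainthm}

In particular, the differentials in the Calabi--Yau criterion \cite[Theorem A (3)]{Moo} can be nonzero in every degree not covered by the general estimate. Moreover, the hypothesis of injectivity on obstruction spaces in \cite[Theorem B]{Moo} fails for a weak Calabi--Yau threefold in characteristic $2$.

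\begin{remark}
For each odd $p$, part (2) leaves finitely many dimensions undecided, and we have not tried to optimise the bound on $d$. We do not know whether there is a weak Calabi--Yau example of dimension $p+1$ when $p$ is odd.
\end{remark}

Since $\ell(2)=2$, Theorem \ref{thm-A} has the following consequence for liftability. It requires no assumption on the base ring or its residue characteristics.

\begin{corollary}\label{lifts}
Let $X$ be a flat qcqs $R$-scheme.
\begin{enumerate}
\item Let $A\to R$ be a square-zero extension of commutative rings. If $\QC(X)$ lifts to $A$, then the obstruction to lifting $X$ satisfies $2\ob(X)=0$.
\item Suppose that $R=W_m(k)$, where $k$ is perfect of characteristic $2$ and $m\ge2$. If $\QC(X)$ lifts to $W_{2m-1}(k)$, then $X\otimes_RW_{m-1}(k)$ lifts to $W_{2m-2}(k)$.
\end{enumerate}
\end{corollary}

\subsection{Relation to other work}
Over a field, Theorem \ref{thm-A} (1) is due to Moore, who proves it using Atiyah classes. Kurama \cite{Kur} has extended that identification to gerbes and twisted derived categories. In characteristic $2$, his injectivity result for obstruction spaces assumes that $\rH^0(X,\wedge^2\mathbf T_X)=0$.

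The rational splitting of the HKR map goes back to Barr \cite{Bar} and Quillen \cite{Qui}. It is given by the first Eulerian idempotent, which is a convolution logarithm \cite{GS}, \cite[\S4.5]{Lod}. Splittings in degrees at most $N$ with $N!$ invertible appear in \cite{Yek} and \cite{AV}, and Mundinger \cite[Theorem 3.2.1]{Mun} obtains a partial splitting from the truncated exponential. Our proof of Theorem \ref{thm-A} (2) is inspired by the filtered circle of Moulinos--Robalo--To\"en \cite{MRT} and Raksit \cite{Rak}, and by its description through integer-valued polynomials \cite{Toe}.

Antieau--Bhatt--Mathew \cite{ABM} discovered that the HKR spectral sequence for Hochschild homology need not degenerate, and gave examples of dimension $2p$. Their observation that $\mu_p$- and $\alpha_p$-torsors force a differential is the starting point of \S\ref{varieties}; we reprove it as Lemma \ref{abm}. The groups $\kappa^j(X)$ are instead targets of differentials in Hochschild \emph{cohomology}. Thus an example with $j=p$ must carry a global $p$-vector field. The case $d=j=p$ of Theorem \ref{thm-B} follows from a theorem of Antieau--Vezzosi \cite{AV}.

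The examples in \S\ref{optimal} reflect the nondegeneration of the Hochschild--Serre spectral sequence for a split extension by a lattice, a phenomenon studied by Charlap--Vasquez \cite{CV} and Totaro \cite{Tot}. Petrov \cite{Pet} has used equivariant nonformality for abelian schemes to a similar end in de Rham cohomology. Our threefold in characteristic $2$ is modelled on the construction of Enriques surfaces as $\alpha_2$-quotients by Bombieri--Mumford \cite{BM}.

\subsection{Outline of proof}
The integer $\ell(N)$ is the common denominator of $\log(1+x)$ modulo $x^{N+1}$. For the upper bound, we regard the universal loop in $X$, modulo the $(N+1)$st step of the HKR filtration, as a polynomial of degree at most $N$ in the loop parameter. Its derivative, multiplied by $\ell(N)$, is integral, and it splits the HKR map up to that factor.

For the lower bound, we start from the fact that $\widehat{\mathbf G}_m$ has no logarithm modulo $(p^r,x^{p^r+1})$. We transport this failure to the cohomology of a finite group with coefficients in a lattice, and then to a free quotient of an abelian scheme.

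Theorem \ref{thm-B} (1) reduces, by taking products, to dimension $p+1$. There we use a $\PP^1$-bundle and a resolved terminal quotient singularity when $p$ is odd, and an anticanonical divisor in $(\PP^1)^4/\alpha_2$ when $p=2$.

\subsection{Organisation}
The three parts of Theorem \ref{thm-A} are proved in \S\ref{period}, \S\ref{logarithm} and \S\ref{optimal} respectively. Theorem \ref{thm-B} is proved in \S\ref{varieties}, and Corollary \ref{lifts} in \S\ref{apps}.

\subsection{Notation and conventions}
Derived schemes are modelled on animated rings, and functors between $\infty$-categories of quasicoherent sheaves are derived. We write $\rH^i=\pi_{-i}$, and call $X$ $n$-truncated if $\OO_X$ is. We abbreviate $\rL_{X/R}$ to $\rL_X$, so that $\rH^j(X,\mathbf T_{X/R})=\Ext^j(\rL_X,\OO_X)$. Simplicial and cosimplicial modules are identified with their normalised complexes. A weak Calabi--Yau variety is a smooth proper variety with trivial canonical bundle. Universal signs play no role and are sometimes suppressed.

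\section{The period map over a ring}\label{period}

\subsection{Recollections on the HKR map}\label{recall}
Let $X$ be a qcqs derived $R$-scheme. The sheaf $\HHs_X=\Delta^*\Delta_*\OO_X$ is the augmented animated $\OO_X$-algebra of functions on the loop space $X\times_{X\times X}X$, and $\HH^m(X/R)=\Ext^m(\HHs_X,\OO_X)$.

Let $S^1_\bullet=\Delta^1/\partial\Delta^1$, and let $\Sigma\simeq\Z[1]$ be the reduced free simplicial abelian group on $S^1_\bullet$. If $A$ is a smooth $R$-algebra, its Hochschild homology $A\otimes S^1$ is the simplicial ring $A_\bullet=A^{\otimes S^1_\bullet}$. Write $J$ for the kernel of the augmentation $A_\bullet\to A$. The \emph{HKR map} is
\[h\colon A_\bullet=A\oplus J\longrightarrow J/J^2=\Omega^1_A\otimes\Sigma\simeq\Omega^1_A[1].\]
If $A$ is a polynomial algebra, a choice of generators identifies $A_\bullet$ with $\Sym_A(\Omega^1_A\otimes\Sigma)$. Since $\Sym^i_A(\Omega^1_A\otimes\Sigma)\simeq\Omega^i_A[i]$, the ideal $J^i$ is a model for $\tau_{\ge i}A_\bullet$.

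Left Kan extension and Zariski descent now give the HKR map $h\colon\HHs_X\to\rL_X[1]$ and the HKR filtration $\Fil^i=\Fil^i\HHs_X$ for every $X$. The sheaf $\Fil^i$ is $i$-connective, we have $\HHs_X=\OO_X\oplus\Fil^1$, and $h$ identifies $\Fil^1/\Fil^2$ with $\rL_X[1]$. By construction, $h$ is the universal derivation at the augmentation,
\begin{equation}\label{universal}
h\colon\HHs_X\longrightarrow\rL_{\HHs_X/\OO_X}\otimes_{\HHs_X}\OO_X\simeq\rL_X[1].
\end{equation}
For $\mathcal F\in\QC(X)$, put
\[\kappa^j(X,\mathcal F)=\ker\big(h^*\colon\Ext^j(\rL_X,\mathcal F)\to\Ext^{j+1}(\HHs_X,\mathcal F)\big).\]

\subsection{Identifying the period map on tangent fibres}
For a connective $R$-module $V$, let $\Def_X(V)$ and $\CatDef_{\QC(X)}(V)$ be the spaces of lifts of $X$, and of the presentable $R$-linear $\infty$-category $\QC(X)$, to the trivial square-zero extension $R\oplus V$. Applying $\QC$ gives the period map $\theta$ between them.

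Each of these two functors $F$ has $F(0)\simeq*$, so there are natural maps $F(V)\to\Omega F(V[1])$. The tangent fibre of $F$ is the spectrum associated with $\{F(R[m])\}_m$, and $\Tt$ is the map induced by $\theta$. For $\Def_X$ the maps $F(V)\to\Omega F(V[1])$ are equivalences, and $\Def_X(V)\simeq\Map(\rL_X,\OO_X\otimes V[1])$, by the deformation theory of derived schemes.

\begin{proposition}\label{identification}
There is a natural equivalence
\[\Omega^2\CatDef_{\QC(X)}(V[2])\simeq\Map(\HHs_X,\OO_X\otimes V[2])\]
under which $\Omega^2\theta$ becomes precomposition with $h$.
\end{proposition}

\begin{proof}
Let $f,g\colon T\to X$ be maps of qcqs derived $R$-schemes. Colimit-preserving $R$-linear functors $\QC(X)\to\QC(T)$ correspond to kernels in $\QC(T\times X)$ \cite[\S9.4]{SAG}. The kernel of $f^*$ is $(f\times1)^*\Delta_*\OO_X$, and by base change the kernel of $g^*$ is $(1,g)_*\OO_T$. Adjunction gives an equivalence
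\begin{equation}\label{kernels}
\Map(f^*,g^*)\simeq\Map\big((f,g)^*\Delta_*\OO_X,\OO_T\big),
\end{equation}
natural in the derived scheme $T$ over $X\times X$. When $(f,g)=\Delta$, the identity transformation corresponds to the counit $\Delta^*\Delta_*\OO_X\to\OO_X$.

A homotopy $f\simeq g$ is a map $T\to X$ over $X\times X$, that is, a section of $T\times_{X\times X}X\to T$. By naturality, \eqref{kernels} takes the induced transformation $f^*\to g^*$ to the pullback of the counit. This is the map which restricts functions along the section.

Now put $\mathcal E=\OO_X\otimes V[2]$ and $T=\Spec_X(\OO_X\oplus\mathcal E)$, and take $f=g$ to be the projection $u\colon T\to X$. The space $\Omega^2\CatDef_{\QC(X)}(V[2])$ consists of automorphisms of the $(R\oplus V[2])$-linear identity functor of $\QC(T)$, trivialised over $X$. By extension of scalars, these are automorphisms of the $R$-linear functor $u^*$, trivialised over $X$. By \eqref{kernels}, they form the space $\Map(\HHs_X,\mathcal E)$ of module maps $\HHs_X\to\OO_X\oplus\mathcal E$ lifting the augmentation; invertibility is automatic because $\mathcal E$ has square zero.

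Likewise, $\Omega^2\Def_X(V[2])$ consists of self-homotopies of $u$, trivialised over $X$. These are the augmented \emph{algebra} maps $\HHs_X\to\OO_X\oplus\mathcal E$. By the second paragraph, $\Omega^2\theta$ sends such an algebra map to its underlying module map. In view of \eqref{universal}, this is precomposition with $h$.
\end{proof}

This proves Theorem \ref{thm-A} (1), and shows that $\kappa^j(X)=\kappa^j(X,\OO_X)$.

\subsection{Relative classes and products}\label{relative}
Given a map $X\to B$ of derived $R$-schemes, the HKR maps for $X/R$ and $X/B$ are compatible with the natural maps $\HHs_X\to\HHs_{X/B}$ and $\rL_X\to\rL_{X/B}$. A class in $\Ext^j(\rL_{X/B},\OO_X)$ killed by the relative HKR map therefore gives an element of $\kappa^j(X)$.

\begin{lemma}\label{products}
Let $X$ and $Z$ be qcqs derived $R$-schemes, and suppose that $R[-m]$ is a direct summand of $\mathrm R\Gamma(Z,\OO_Z)$. Then $\kappa^j(X)$ embeds in $\kappa^{j+m}(X\times Z)$.
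\end{lemma}

\begin{proof}
Let $y\in\rH^m(Z,\OO_Z)$ be the inclusion of the summand, and let $\xi\in\kappa^j(X)$. The HKR map of $X\times Z\to Z$ is pulled back from $X$, so it kills $\xi\boxtimes y\colon\mathrm{pr}^*\rL_X\to\OO_{X\times Z}[j+m]$. We obtain an element of $\kappa^{j+m}(X\times Z)$. Its restriction to the summand $\mathrm{pr}^*\rL_X$ of $\rL_{X\times Z}$ is adjoint to
\[\xi\otimes y\colon\rL_X\longrightarrow\OO_X\otimes\mathrm R\Gamma(Z,\OO_Z)[j+m],\]
from which a retraction of $y$ recovers $\xi$.
\end{proof}

\section{The truncated logarithm}\label{logarithm}

\subsection{Integer-valued polynomials}
Let $\Int^q_i$ be the group of rational polynomials of degree at most $i$ in $t_1,\dots,t_q$ which are integral on $\Z^q$. The products $\binom t\alpha=\prod_s\binom{t_s}{\alpha_s}$ with $|\alpha|\le i$ form a basis. By Newton interpolation, $V\otimes\Int_i^q$ embeds in the group $\Fun(\Z^q,V)$ of all functions, for any abelian group $V$. The nerve $\Z^\bullet$ of the group $\Z$ is a model for the circle whose structure maps are linear, so $\Int^\bullet_i$ is a cosimplicial abelian group.

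\begin{lemma}\label{int}\leavevmode
\begin{enumerate}
\item For $i\ge1$ and any abelian group $V$, the inclusion $V\otimes\Int_i^\bullet\to\Fun(\Z^\bullet,V)$ is a quasi-isomorphism.
\item If $\varphi\in\Int^q_N$ has derivative $d_0\varphi$ at the origin, then $\ell(N)\,d_0\varphi\in(\Z^q)^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Int_1^\bullet=\Z\oplus(\Z^\bullet)^\vee\simeq\Z\oplus\Z[-1]$, so the case $i=1$ of (1) is the usual computation of $\rH^*(\Z,V)$. For $i\ge2$, iterated differences identify $\Int_i^\bullet/\Int^\bullet_{i-1}$ with the dual of $\Sym^i(\Z^\bullet)\simeq(\wedge^i\Z)[i]=0$. The latter is an acyclic complex of free abelian groups, hence contractible, and (1) follows.

For (2), the derivative of $\binom t\alpha$ at the origin vanishes unless exactly one $\alpha_s$ is nonzero. In that case it is $(-1)^{\alpha_s-1}t_s/\alpha_s$.
\end{proof}

\subsection{A splitting up to $\ell(N)$}

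\begin{proposition}\label{section}
For every $N\ge1$ and every qcqs derived $R$-scheme $X$, there is a map $s\colon\rL_X[1]\to\Fil^1/\Fil^{N+1}$ in $\QC(X)$ such that $h\circ s\simeq\ell(N)$.
\end{proposition}

\begin{proof}
By left Kan extension and Zariski descent, it suffices to construct $s$ and the homotopy functorially for polynomial $R$-algebras $A$. As $\Omega^1_A[1]$ is concentrated in a single degree, the homotopy is then just an equality of maps on $\pi_1$.

Put $H=A_\bullet/J^{N+1}$ and $I=J/J^{N+1}$, so that $I$ is a model for $\Fil^1/\Fil^{N+1}$. In each simplicial degree, define
\[B^q=\sum_{i=0}^NI^i\cdot\Int^q_i=\bigoplus_{|\alpha|\le N}I^{|\alpha|}\binom t\alpha\ \subset\ \Fun(\Z^q,H).\]
This is a subring, and $B^\bullet$ is a cosimplicial object in simplicial commutative $R$-algebras.

Filter $\Fun(\Z^\bullet,H)$ by the ideals $\Fun(\Z^\bullet,I^i)$, and give $B^\bullet$ the induced filtration. On graded pieces the inclusion becomes
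\[I^i/I^{i+1}\otimes\Int^\bullet_i\longrightarrow\Fun(\Z^\bullet,I^i/I^{i+1}),\qquad 0\le i\le N,\]
where $I^i/I^{i+1}\simeq\Omega^i_A[i]$. After totalisation, this is an equivalence of connective modules for $i\ge1$, by Lemma \ref{int} (1). For $i=0$ it is the inclusion $A\to A\oplus A[-1]$. Hence $\Tot B^\bullet$ is the connective cover of $\Tot\Fun(\Z^\bullet,H)$. In other words, it is the cotensor $H^{S^1}$ in animated $R$-algebras. The quotient map $A\otimes S^1\to H$ is therefore adjoint to an algebra map
\[\gamma\colon A\longrightarrow\Tot B^\bullet.\]

Let $D^q=H\oplus\big(I\otimes(\Z^q)^\vee\big)$ be the trivial square-zero extension. Using Lemma \ref{int} (2), define
\[\rho\colon B^q\to D^q,\qquad x\varphi\longmapsto\big(x\varphi(0),\ x\otimes\ell(N)\,d_0\varphi\big)\qquad(x\in I^i,\ \varphi\in\Int_i^q).\]
This is well defined, being the restriction of an additive map on $H\otimes\Int^q_N$. It is cosimplicial by the chain rule. It is also multiplicative. Indeed, given a second element $x'\varphi'$ with $x'\in I^{i'}$ and $\varphi'\in\Int^q_{i'}$, the identity $\rho(xx'\varphi\varphi')=\rho(x\varphi)\rho(x'\varphi')$ is the Leibniz rule if $i+i'\le N$, and both sides vanish if $i+i'>N$. We obtain an algebra map
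\[\rho\gamma\colon A\longrightarrow\Tot D^\bullet=H\oplus I[-1]\]
lifting the unit $A\to H$. This is a derivation of $A$ with values in $I[-1]$, or equivalently an $A$-linear map $s\colon\Omega^1_A[1]\to I$. Every step is functorial in $A$.

It remains to compute $\pi_1s$. The affine-linear functions $H\oplus(I\otimes(\Z^\bullet)^\vee)\subset B^\bullet$ have the same totalisation as $B^\bullet$, again by Lemma \ref{int} (1). On them $\rho$ is $(\mathrm{id},\ell(N))$. In the resulting decomposition $\pi_0\Tot B^\bullet=A\oplus\pi_1I$, the second component of $\gamma(a)$ is the class obtained by moving $a$ once around the circle. This is the class of the Hochschild cycle $1\otimes a$, which $h$ sends to $da$. Thus $hs(da)=\ell(N)\,da$, after fixing a universal sign.
\end{proof}

Theorem \ref{thm-A} (2) is the case $\mathcal F=\OO_X$ of the following statement.

\begin{proposition}\label{bound}
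If $\mathcal F\in\QC(X)$ is $n$-truncated, then $\ell(n+j)$ annihilates $\kappa^j(X,\mathcal F)$.
\end{proposition}

\begin{proof}
Put $N=n+j$, and consider the fibre sequence $\rL_X\xrightarrow{\epsilon}\Fil^2\to\Fil^1$. Any $\xi\in\kappa^j(X,\mathcal F)$ factors as $\phi\circ\epsilon$ for some $\phi\colon\Fil^2\to\mathcal F[j]$. The target of $\phi$ is $N$-truncated, so $\phi=0$ if $N\le1$. Otherwise $\phi$ factors through $\Fil^2/\Fil^{N+1}$, and $\xi$ factors through $\epsilon_N\colon\rL_X\to\Fil^2/\Fil^{N+1}$. The composite of $\epsilon_N[1]$ with $h\colon\Fil^1/\Fil^{N+1}\to\rL_X[1]$ vanishes. Hence $\ell(N)\epsilon_N[1]=\epsilon_N[1]\circ h\circ s=0$.
\end{proof}

\section{Optimality of the exponent}\label{optimal}

Throughout this section, $N=p^r$ is a prime power and $\Lambda=\Z/N$. Put
\[G=(\Z/N^2)^{N+2},\qquad G_0=NG,\qquad\overline G=G/G_0=\Lambda^{N+2}.\]
Every subgroup of $G$ of order at most $N$ is contained in $G_0$. Let $y=a_1\cdots a_{N+2}\in\rH^{N+2}(\overline G,\Lambda)$ be the product of the coordinate characters. We use the same letter for its inflation to $G$.

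\subsection{A class in group cohomology}
For a lattice $U$, let $\mathfrak a\subset\Lambda[U]$ be the augmentation ideal, and put $Q(U)=\mathfrak a/\mathfrak a^{N+1}$ and $K(U)=\mathfrak a^2/\mathfrak a^{N+1}$. There is a functorial exact sequence
\[0\to K(U)\to Q(U)\to U\otimes\Lambda\to0.\]
Applied termwise to a simplicial or cosimplicial $G$-lattice $U$, it gives a boundary map $\partial_U\colon U\otimes\Lambda\to K(U)[1]$ in the derived category $\mathrm D(\Lambda[G])$.

Let $W=\Z[G]$, and let $I$ be the kernel of the augmentation $W\to\Z$. Choose a surjection $W'\to I$ from a finite free $\Z[G]$-module, and let $M$ be its kernel. Consider the maps of complexes
\begin{equation}\label{zigzag}
\Z[-1]\longrightarrow(W\to\Z)\xleftarrow{\ \simeq\ }I\longrightarrow(W'\to I)\xleftarrow{\ \simeq\ }M[1],
\end{equation}
where $W$ and $I$ lie in degree $0$. They define a map $b\colon\Lambda[-2]\to M\otimes\Lambda$ in $\mathrm D(\Lambda[G])$.

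\begin{proposition}\label{lattice}
There is a map $\xi\colon M\otimes\Lambda\to\Lambda[N]$ in $\mathrm D(\Lambda[G])$ such that $\xi\circ b=y$ and the composite
\[Q(M\otimes\Sigma)\longrightarrow M\otimes\Lambda[1]\xrightarrow{\ \xi[1]\ }\Lambda[N+1]\]
is zero.
\end{proposition}

\begin{proof}
The Dold--Kan correspondence turns \eqref{zigzag} into a diagram
\[U_1\to U_2\leftarrow U_3\to U_4\leftarrow U_5.\]
Here $U_1$ and $U_2$ are cosimplicial, with terms $\Z^m$ and $W\oplus\Z^m$. The object $U_3=I$ is constant. Finally, $U_4$ is simplicial with terms $I\oplus(W')^m$, and $U_5=M\otimes\Sigma$.

We will construct maps
\[\phi_i\colon K(U_i)_{G_0}\longrightarrow\Lambda[N]\qquad\text{in }\mathrm D(\Lambda[\overline G]),\]
compatible with this diagram. The subscript denotes termwise, underived coinvariants.

\emph{The map $\phi_1$.} An element of $\rH^1(Q(U_1))$ is a polynomial $f=f_1x+\dots+f_Nx^N$ over $\Lambda$ satisfying
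\[f(x+z+xz)\equiv f(x)+f(z)\pmod{(x,z)^{N+1}}.\]
Its image in $\rH^1(U_1\otimes\Lambda)=\Lambda$ is $f_1$. Comparing coefficients of $z$ gives $(1+x)f'(x)\equiv f_1$ modulo $x^N$. Hence $f_1=\pm Nf_N=0$.

It follows that $\partial_{U_1}\colon\Lambda\to\rH^2(K(U_1))$ is injective. Since $\Lambda$ is self-injective, this injection has a retraction, induced by a map $K(U_1)\to\Lambda[-2]$ in $\mathrm D(\Lambda)$. The group $G$ acts trivially on $U_1$, so we may compose with $y\colon\Lambda[-2]\to\Lambda[N]$ to define $\phi_1$. By construction, $\phi_1[1]\circ\partial_{U_1}=y$.

\emph{Extension.} Let $U\to U'$ be either $U_1\to U_2$ or $U_3\to U_4$. We claim that every map $K(U)_{G_0}\to\Lambda[N]$ in $\mathrm D(\Lambda[\overline G])$ extends to $K(U')_{G_0}$.

In each degree, $U'$ is the direct sum of $U$ and the free abelian group on a free $G$-set $S$. Expanding in monomials $\mu$ in the variables $[s]-1$, for $s\in S$, gives
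\[\Lambda[U']/\mathfrak a^{N+1}=\bigoplus_{|\mu|\le N}\big(\Lambda[U]/\mathfrak a^{N+1-|\mu|}\big)\,\mu.\]
The stabiliser of a nonconstant monomial acts freely on the variables which occur in it. It thus has order at most $N$, and lies in $G_0$. So in each degree $K(U')=K(U)\oplus F$, where $F$ is a sum of modules induced from subgroups of $G_0$.

We get an exact sequence of complexes
\[0\to K(U)_{G_0}\to K(U')_{G_0}\to F_{G_0}\to0,\]
in which each term of the normalised complex $F_{G_0}$ is a summand of a module $\Lambda[\overline G]\otimes V$. As $\Lambda$ is self-injective, such modules are acyclic for $\Hom_{\overline G}(-,\Lambda)$. Moreover, the normalised complex of $K(U')$ vanishes in (co)simplicial degrees $m>N$. Indeed, its term in degree $m$ is a cross effect in the $m$ copies of $\Z$ or of $W'$, and $K$ is a polynomial functor of degree at most $N$. Thus $F_{G_0}$ is a bounded complex of acyclic objects in homological degrees at most $N$. Therefore $\Ext^{N+1}_{\Lambda[\overline G]}(F_{G_0},\Lambda)=0$, which proves the claim.

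\emph{Conclusion.} Extend $\phi_1$ to $\phi_2$, restrict it to $\phi_3$, extend that to $\phi_4$, and restrict it to $\phi_5$. Inflating to $G$ and precomposing with $K(U_i)\to K(U_i)_{G_0}$, we obtain compatible maps $\phi_i\colon K(U_i)\to\Lambda[N]$ in $\mathrm D(\Lambda[G])$. Define $\xi[1]=\phi_5[1]\circ\partial_{U_5}$. This vanishes on $Q(U_5)$ because $\partial_{U_5}$ does. By naturality of $\partial$, the composite $\xi\circ b$ is $\phi_1[1]\circ\partial_{U_1}=y$.
\end{proof}

\subsection{Geometric realisation}\label{realisation}
Let $k$ be algebraically closed of characteristic $p$, and put $R=W_r(k)$. Let $C/R$ be the canonical lift of an ordinary elliptic curve. Its $p$-divisible group is $\mu_{p^\infty}\times\mathbf Q_p/\Z_p$. We may therefore identify the formal group of $C$ with $\widehat{\mathbf G}_m$, and choose a subgroup $\Z/N^2\subset C$.

The group $G$ acts freely on $Z=C^{N+2}$ by translations, and acts by automorphisms on the abelian scheme $A=\Hom(M,C)$. Put
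\[X=(A\times Z)/G,\qquad B=Z/G.\]
Then $X$ is smooth and projective over $R$, and $X\to B$ has a section. Descent along $A\times Z\to X$ defines an exact functor $V\mapsto V_X$ from $\Lambda[G]$-modules to quasicoherent sheaves on $X$. We have $\Omega^1_{X/B}=(M\otimes\Lambda)_X$, and the product decomposition of $A\times Z$ gives
\[\Omega^1_X=\Omega^1_{X/B}\oplus\OO_X^{N+2}.\]
The noncyclic $p$-group $G$ acts on itself by even permutations. It thus acts trivially on $\det W$ and $\det W'$, and hence on $\det M$. So $\omega_X$ is trivial.

\begin{proposition}\label{attained}
The group $\kappa^N(X)$ contains an element of order $N$.
\end{proposition}

\begin{proof}
Subtracting the coordinate at the base point gives an isomorphism of cosimplicial schemes
\[A^{S^1_\bullet}\cong A\times\Hom(M\otimes\Sigma,C).\]
It is $G$-equivariant, and takes the diagonal to $A\times\{0\}$. For a lattice $U$, the $N$th infinitesimal neighbourhood of the zero section in $\Hom(U,C)$ is $\Spec(R[U]/\mathfrak a^{N+1})$, since $\widehat C=\widehat{\mathbf G}_m$. Consequently the map $J/J^{N+1}\to J/J^2$ of \S\ref{recall}, formed for $X\to B$, is
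\[Q(M\otimes\Sigma)_X\longrightarrow(M\otimes\Lambda)_X[1].\]
The relative HKR map factors through this map. By Proposition \ref{lattice} and \S\ref{relative}, the composite
\[\Omega^1_X\longrightarrow\Omega^1_{X/B}\xrightarrow{\ \xi_X\ }\OO_X[N]\]
lies in $\kappa^N(X)$.

Precomposing this class with $b_X\colon\OO_X[-2]\to\Omega^1_{X/B}\subset\Omega^1_X$ gives the image of $y$ in $\rH^{N+2}(X,\OO_X)$. It suffices to show that this image has order $N$.

Write $B=(C')^{N+2}$ with $C'=C/(\Z/N^2)$. The character $a_i$ gives an element of the free rank one $R$-module $\rH^1(C',\OO)$ on the $i$th factor. Modulo $p$, this is the Artin--Schreier class of a nontrivial $\Z/p$-cover, so it is a generator. By the K\"unneth formula, $y$ generates $\rH^{N+2}(B,\OO_B)\cong R$. Its pullback to $X$ has order $N$, because $X\to B$ has a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A} (3)]
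Let $N=p^r\le n+j$, and take
\[Y=X\times C^{\,n+j-N}\times\Spec\big(R\otimes_{R[t_1,\dots,t_n]}R\big).\]
The last factor is $n$-truncated, and its ring of functions has $R[n]$ as a direct summand. By Lemma \ref{products}, $\kappa^N(X)$ embeds in $\kappa^j(Y)$.
\end{proof}

\section{Varieties over a field}\label{varieties}

In this section, $k$ is algebraically closed of characteristic $p>0$.

\subsection{The first differential}
For a smooth $k$-variety $X$, the HKR filtration is the Whitehead filtration, and the homotopy sheaves of $\HHs_X$ form the exterior algebra $\Omega^*_X$. We recall the first extension class that can be nonzero; cf.\ \cite{Mun}.

\begin{construction}
Choose an integer $l$ which generates $\mathbf F_p^\times$. A pointed self-map of $S^1$ of degree $l$ induces an $\OO_X$-algebra endomorphism $\psi$ of $\HHs_X$, acting by $l^i$ on $\Omega^i_X$. In the derived category, $\prod_{i=1}^p(\psi-l^i)$ vanishes on $\tau_{[1,p]}\HHs_X$, so this object splits into generalised eigenspaces. The summand $\mathcal H$ with eigenvalue $l$ sits in a fibre sequence
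\[\Omega^p_X[p]\longrightarrow\mathcal H\longrightarrow\Omega^1_X[1].\]
We denote its shifted boundary map by $e\colon\Omega^1_X\to\Omega^p_X[p]$. Since $\psi$ is natural, $e$ commutes with pullback of forms along any map of smooth varieties.
\end{construction}

The HKR map factors through $\mathcal H\to\Omega^1_X[1]$, so $e[1]\circ h=0$. Therefore
\begin{equation}\label{in-kernel}
\pi\circ e\in\kappa^j(X)\qquad\text{for every }\pi\in\Ext^{j-p}(\Omega^p_X,\OO_X).
\end{equation}

A $\mu_p$-torsor on $X$ induces a $\mathbf G_m$-torsor, say with cocycle $(g_{\alpha\beta})$. An $\alpha_p$-torsor induces a $\mathbf G_a$-torsor, say with cocycle $(a_{\alpha\beta})$. The \emph{Chern class} $c\in\rH^1(X,\Omega^1_X)$ of the torsor is the class of $(d\log g_{\alpha\beta})$ or $(da_{\alpha\beta})$ respectively.

\begin{lemma}[cf.\ {\cite[\S4]{ABM}}]\label{abm}
If $c$ is the Chern class of a $\mu_p$- or $\alpha_p$-torsor on a smooth variety $X$, then $c^p=e(\eta)$ for some $\eta\in\rH^0(X,\Omega^1_X)$.
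\end{lemma}

\begin{proof}
Let $\mathbf G$ be $\mathbf G_m$ or $\mathbf G_a$, and let $t$ be its standard coordinate, translated so as to vanish at the identity. The monodromy of the induced $\mathbf G$-torsor is a map from the loop space of $X$ to $\mathbf G$, trivial on constant loops. Pulling back $t$ gives $x\in\rH^0(X,\Fil^1)$.

By \eqref{universal}, $h(x)$ is the derivative of the monodromy along the constant loops. This is the shifted codifferential of the classifying map $X\to B\mathbf G$, so $h(x)=\pm c$. On the other hand, $x^p$ is the corresponding function for the pushout of the torsor along the Frobenius of $\mathbf G$. That pushout is trivial, so $x^p=0$ in $\rH^0(X,\HHs_X)$.

The Whitehead filtration is multiplicative. Hence $x^p$ lifts to an element of $\rH^0(X,\Fil^p)$ whose image in $\rH^0(X,\Omega^p_X[p])$ is $\pm c^p$. It follows that $c^p$ maps to zero in $\rH^0(X,\tau_{\le p}\HHs_X)$, and so in $\rH^0(X,\mathcal H)$. The long exact sequence gives the result.
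\end{proof}

We will compute $c^p$ by means of Koszul complexes. Let $\mathcal W\to\OO$ be a surjection of vector bundles, with kernel $\mathcal I$ and extension class $\gamma\in\rH^1(\mathcal I)$. The sequence $0\to\wedge^i\mathcal I\to\wedge^i\mathcal W\to\wedge^{i-1}\mathcal I\to0$ has class $\pm\gamma\wedge(-)$. Thus $\pm\gamma^p$ is the Yoneda class of
\begin{equation}\label{koszul}
0\to\wedge^p\mathcal I\to\wedge^p\mathcal W\to\dots\to\mathcal W\to\OO\to0.
\end{equation}

\begin{lemma}\label{chern}
Let $q\colon\widetilde X\to X$ be a $\mu_p$-torsor of smooth varieties, generated by the vector field $\delta$. Suppose that $\delta\colon\Omega^1_{\widetilde X}\to\OO_{\widetilde X}$ factors through a quotient bundle $\mathcal W$, and let $\mathcal I=\ker(\mathcal W\to\OO_{\widetilde X})$. Then the natural map $q^*\Omega^p_X\to\wedge^p\mathcal I$ sends $q^*c^p$ to the class of \eqref{koszul}, up to sign.
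\end{lemma}

\begin{proof}
Embed $\widetilde X$ in the induced $\mathbf G_m$-torsor $P$. Then $\pm q^*c$ is the class of the pulled-back Atiyah sequence
\[0\to q^*\Omega^1_X\to\Omega^1_P|_{\widetilde X}\to\OO_{\widetilde X}\to0.\]
The generating vector field of $P$ restricts to $\delta$. Restriction of forms therefore maps this sequence to $0\to\mathcal I\to\mathcal W\to\OO_{\widetilde X}\to0$. Now take $p$th powers.
\end{proof}

\subsection{Dimension $p+1$ in odd characteristic}

\begin{proposition}\label{degree-p}
If $p$ is odd, there is a smooth projective variety $X$ of dimension $p+1$ with $\kappa^p(X)\ne0$.
\end{proposition}

\begin{proof}
Let $Y\subset\PP^{p+1}$ be the Fermat hypersurface of degree $p+2$. It is smooth of dimension $p$, and $\omega_Y$ is trivial. The class $c_1(\OO(1))^p\in\rH^p(Y,\Omega^p_Y)$ is nonzero, since its trace is $\pm(p+2)$.

Let $f\colon X=\PP(\OO\oplus\OO(p))\to Y$. This bundle is glued from products $Y_\alpha\times\PP^1$ by transition maps $z\mapsto g_{\alpha\beta}^pz$. As $d(g_{\alpha\beta}^p)=0$, the local projections $\Omega^1_X\to f^*\Omega^1_Y$ glue to a global retraction. Its $p$th exterior power is a map $\pi\colon\Omega^p_X\to f^*\Omega^p_Y\cong\OO_X$.

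Let $U\subset X$ be the complement of the zero and infinity sections. On $U$, the bundle $f^*\OO(p)$ is trivial, so $c=f^*c_1(\OO(1))$ is the Chern class of a $\mu_p$-torsor. By Lemma \ref{abm}, there is a form $\eta$ on $U$ such that
\[(\pi\circ e)(\eta)=\pi(c^p)=f^*\big(c_1(\OO(1))^p\big)\in\rH^p(U,f^*\Omega^p_Y).\]
The right side is nonzero, because $U\to Y$ is affine and $\OO_Y$ is a direct summand of $f_*\OO_U$. Hence $\pi\circ e\ne0$, and we conclude by \eqref{in-kernel}.
\end{proof}

\begin{proposition}\label{top-degree}
If $p$ is odd, there is a smooth projective variety $X$ of dimension $p+1$ with $\kappa^{p+1}(X)\ne0$.
\end{proposition}

\begin{proof}
By \eqref{in-kernel} and Serre duality, it suffices to find $X$ for which
\[e\colon\rH^0(X,\Omega^1_X\otimes\omega_X)\longrightarrow\rH^p(X,\Omega^p_X\otimes\omega_X)\]
is nonzero.

\emph{A local class.} Let $\mu_p$ act on $\mathbf A^{p+1}$, with weight $(-1)^i$ on the coordinate $x_i$ for $0\le i\le p$. Let $Z$ be the quotient, $o\in Z$ the image of the origin, and $U=Z\smallsetminus\{o\}$. Let $c$ be the Chern class of the torsor $\mathbf A^{p+1}\smallsetminus\{0\}\to U$.

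Apply Lemma \ref{chern}, with $\mathcal W$ the whole cotangent bundle. Then \eqref{koszul} is the Koszul complex of the functions $\pm x_i$. Its class is the nonzero element $\pm[1/x_0\cdots x_p]$ of $\rH^p(\mathbf A^{p+1}\smallsetminus\{0\},\OO)$. So $c^p\ne0$, and Lemma \ref{abm} gives $\eta\in\rH^0(U,\Omega^1_U)$ with $e(\eta)\ne0$.

\emph{A resolution.} The variety $Z$ is toric, attached to the positive orthant $\sigma$ and the lattice $\Z^{p+1}+\Z\cdot\frac1p(1,-1,\dots,1,-1)$. Resolve the compactification $\PP^{p+1}/\mu_p$ of $Z$ by star subdivisions which leave all smooth cones intact \cite[Theorem 11.1.9]{CLS}. The proper faces of $\sigma$ are smooth, so the subdivisions in the interior of $\sigma$ are independent of the others, and we may perform them last. This yields a projective variety $\overline Z\supset Z$ which is smooth away from $o$, and a projective resolution $\nu\colon V\to\overline Z$ which is an isomorphism away from $o$.

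Let $\Theta$ be an invariant volume form on the torus of $Z$, and put $\mathrm{vol}=x_0\cdots x_p\,\Theta$. Its order along the toric divisor with primitive vector $v$ is $\sum v_i-1$. In particular, it generates $\omega_U$. If $v$ lies in the interior of $\sigma$, each sum $v_{2i}+v_{2i+1}$ is a positive integer. Hence $\mathrm{vol}$ vanishes to order at least $(p-1)/2\ge1$ along every exceptional divisor of $\nu$.

The form $\eta$ is a linear combination of invariant $1$-forms on the torus, with coefficients in $\OO(U)=\OO(Z)$. So it has at most simple poles along these divisors. It follows that $\eta\otimes\mathrm{vol}$ is regular on $\nu^{-1}(Z)$.

\emph{Globalisation.} For a sufficiently ample line bundle $\mathcal A$ on $\overline Z$, there is a section $t$ of $\mathcal A$ with $t(o)\ne0$ which clears the poles of $\eta\otimes\mathrm{vol}$ along $\overline Z\smallsetminus Z$. Put $\mathcal N=\omega_V\otimes\nu^*\mathcal A$ and
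\[s=t\,\eta\otimes\mathrm{vol}\in\rH^0(V,\Omega^1_V\otimes\mathcal N).\]
As $Z$ is affine, the higher cohomology of a quasicoherent sheaf on $U$ depends only on its restriction to a punctured neighbourhood of $o$. On such a neighbourhood, $t\,\mathrm{vol}$ trivialises $\mathcal N$. Hence $e(s)|_U\ne0$.

Finally, let $f\colon X\to V$ be the double cover branched along the pullback of a general member of $|\mathcal A^2|$. This member is smooth and avoids $o$. So $X$ is a smooth projective variety with $\omega_X=f^*\mathcal N$. Since $p$ is odd, $\Omega^p_V$ is a direct summand of $f_*\Omega^p_X$, namely its invariant part. Therefore $e(f^*s)=f^*e(s)\ne0$.
\end{proof}

\subsection{A threefold in characteristic $2$}

\begin{proposition}\label{threefold}
If $p=2$, there is a projective weak Calabi--Yau threefold $X$ with $\kappa^2(X)\ne0$ and $\kappa^3(X)\ne0$.
\end{proposition}

\begin{proof}
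\emph{The ambient space.} Let $\alpha_2$ act on $(\PP^1)^4$ by simultaneous translation of the affine coordinates $u_1,\dots,u_4$, and put $z=(\infty,\infty,\infty,\infty)$. The open set $\{u_i\ne\infty\}$ is isomorphic to $\mathbf A^1\times(\PP^1)^3$, with coordinates $u_i$ and $u_i+u_l$ for $l\ne i$. In these coordinates, $\alpha_2$ translates only the first factor.

The action is therefore free away from $z$, and the quotient $Q$ of $(\PP^1)^4\smallsetminus\{z\}$ is smooth. It is covered by four charts $Q_i\cong\mathbf A^1\times(\PP^1)^3$, with coordinates $u_i^2$ and $u_i+u_l$. Their intersection is the affine space with coordinates
\[w_1=u_1+u_2,\qquad w_2=u_2+u_3,\qquad w_3=u_3+u_4,\qquad w_4=u_4^2.\]
The forms $d(u_i^2)$ glue to a global form $\eta_0$ on $Q$, since $u_i^2+u_l^2$ is the square of a function on $Q_i\cap Q_l$.

On each chart, $\Theta=dw_1\wedge dw_2\wedge dw_3\wedge dw_4$ is the product of the differentials of the coordinates. Its divisor is thus $-2D$, where $D$ is the sum of the four divisors $\{u_i=\infty\}$. The space $V=\rH^0(Q,\OO(2D))$ consists of the $\alpha_2$-invariant polynomials of degree at most $2$ in each $u_i$.

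\emph{Smoothness.} We claim that $V$ defines an unramified map from $Q$ to projective space. By symmetry, we may consider a point of $Q_1$. Let $S$ be the set of indices $l$ for which $u_l=\infty$ at this point. Then $f_S=\prod_{l\in S}u_l^2\in V$ generates $\OO(2D)$ there. Put $v_l=u_1+u_l$. The space $V/f_S$ contains the functions
\[u_1^2,\qquad v_l\quad(l\notin S\cup\{1\}),\qquad \frac{v_l}{u_l^2}=\frac{v_l^{-1}}{1+u_1^2v_l^{-2}}\quad(l\in S).\]
Their differentials span the cotangent space, which proves the claim. By Bertini's theorem for unramified maps \cite[Th\'eor\`eme 6.3]{Jou}, the zero locus $X_f\subset Q$ of a general $f\in V$ is smooth.

Let $V^\circ\subset V$ be the open set where the coefficient of $(u_1u_2u_3u_4)^2$ is nonzero. For $f\in V^\circ$, the hypersurface $\widetilde X_f\subset(\PP^1)^4$ of multidegree $(2,2,2,2)$ avoids $z$. So $X_f=\widetilde X_f/\alpha_2$ is projective. Its dualising sheaf is generated by the residue $\sigma$ of $\Theta/f$. The groups $\rH^t(\widetilde X_f,\OO)$ are $k,0,0,k$ for $t=0,1,2,3$. In particular $\rH^0(X_f,\OO)=k$, and by duality $\rH^3(X_f,\OO)$ is one-dimensional.

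\emph{A cup product.} Let $a\in\rH^1(X_f,\OO)$ be the class of the induced $\mathbf G_a$-torsor. On the cover $(Q_i)$ it is given by the cocycle $a_{il}=u_i+u_l$. We have $\rH^*(\alpha_2,k)=k[a]$. In the spectral sequence
\[\rH^s\big(\alpha_2,\rH^t(\widetilde X_f,\OO)\big)\Longrightarrow\rH^{s+t}(X_f,\OO),\]
the rows $t=1,2$ vanish, so no differential hits $a^3$. Hence $a^3\ne0$ in $\rH^3(X_f,\OO)$ for every $f\in V^\circ$.

A polynomial $g\in k[w_1,\dots,w_4]$ is a $3$-cocycle in the ordered \v Cech complex of the cover. Write $[g]\in\rH^3(X_f,\OO)$ for its class, so that $a^3=[w_1w_2w_3]$. By cohomology and base change, the groups $\rH^3(X_f,\OO)$ form a line bundle on $V^\circ$, and
\[f\longmapsto[w_1\,\partial f/\partial w_1]\]
is a section of this bundle. At the point $f=(u_1u_2u_3u_4)^2+w_1w_2w_3$ of $V^\circ$, its value is $[w_1w_2w_3]=a^3\ne0$, because the first summand is a polynomial in $w_1^2,w_2^2,w_3^2,w_4$. We may therefore choose $f\in V^\circ$ such that $X=X_f$ is smooth and $[w_1\,\partial f/\partial w_1]\ne0$.

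On $X$, the Chern class $c$ has cocycle $da_{il}$. The product $a\,c^2\eta_0\in\rH^3(X,\omega_X)$ is thus represented by
\[w_1\,dw_2\wedge dw_3\wedge dw_4=w_1\frac{\partial f}{\partial w_1}\,\sigma,\]
and so is nonzero.

Let $\pi\colon\Omega^2_X\to\omega_X\cong\OO_X$ be the wedge product with $\eta_0$. By Lemma \ref{abm}, we can write $c^2=e(\eta)$. Then $(a\pi\circ e)(\eta)=a\,c^2\eta_0\ne0$. Hence both $\pi\circ e\in\kappa^2(X)$ and $a\pi\circ e\in\kappa^3(X)$ are nonzero.
\end{proof}

\subsection{Weak Calabi--Yau varieties in odd characteristic}
Proposition \ref{attained}, with $r=1$, already gives a weak Calabi--Yau variety with $\kappa^p\ne0$. The following variant also reaches the top degree.

\begin{proposition}\label{odd-CY}
If $p$ is odd, there is a projective weak Calabi--Yau variety $X$ of dimension $d_0=p^{2p}+p$ with $\kappa^p(X)\ne0$ and $\kappa^{d_0}(X)\ne0$.
\end{proposition}

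\begin{proof}
Put $G=(\Z/p^2)^p$ and $\overline G=G/pG$, and let $y\in\rH^p(\overline G,k)$ be the product of the coordinate characters. Let $W=k[G]$, with augmentation ideal $I$. Consider the Koszul resolution $P_\bullet\to k$, where $P_i=\wedge^{i+1}W$. The cokernel of $P_{p+1}\to P_p$ is $\wedge^pI$.

The stabiliser of a nonempty subset of $G$ with at most $p+2$ elements has order less than $p^2$, so it lies in $pG$. Hence $(P_i)_{pG}$ is a free $k[\overline G]$-module for $i\le p+1$. The truncated complex $(P_{\le p+1})_{pG}$ therefore maps to a free resolution of $k$ over $k[\overline G]$, compatibly with the augmentations. Composing with a cocycle for $y$, we obtain a $G$-map $\pi_0\colon\wedge^pI\to k$ which sends the Koszul class in $\rH^p(G,\wedge^pI)$ to $\pm y$.

Let $C$ be an ordinary elliptic curve. Let $G$ act freely on $Z=C^p$ by translations, and on $C^G$ by permuting the factors. Let $A$ be the quotient of $C^G$ by the diagonal $\mu_p$, and consider the $\mu_p$-torsor
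\[q\colon\widetilde X=(C^G\times Z)/G\longrightarrow X=(A\times Z)/G.\]
The variety $X$ is smooth and projective of dimension $d_0$. Its canonical bundle is trivial, since $G$ has no nontrivial characters over $k$.

Put $B=Z/G$. The bundle $\mathcal W=\Omega^1_{\widetilde X/B}$ is attached to the representation $W$, and contraction with the generator of $\mu_p$ is the augmentation. The cotangent space of $A$ at the origin maps $G$-equivariantly to $I$. Thus $\pi_0$ induces a map $\pi\colon\Omega^p_X\to\Omega^p_{X/B}\to\OO_X$.

By Lemma \ref{chern}, $q^*\pi(c^p)$ is the image of $\pm y$ in $\rH^p(\widetilde X,\OO)$. This is nonzero, as in the proof of Proposition \ref{attained}: the class $y$ generates $\rH^p(B,\OO)$, and $\widetilde X\to B$ has a section. By Lemma \ref{abm} and \eqref{in-kernel}, we get $\kappa^p(X)\ne0$.

Since $c^p\ne0$ and $\omega_X$ is trivial, Serre duality also provides $\pi'\in\Ext^{d_0-p}(\Omega^p_X,\OO_X)$ with $\pi'(c^p)\ne0$. Hence $\kappa^{d_0}(X)\ne0$ as well.
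\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Suppose that $X$ is smooth and projective of dimension $d$, with $\kappa^j(X)\ne0$. Then $j\le d$, and $j\ge p$ by Theorem \ref{thm-A} (2). For a smooth proper $k$-scheme of dimension at most $p$, the complex $\HHs_X$ is the direct sum of its shifted homotopy sheaves \cite[Corollary 1.5]{AV}. In that case $h$ has a section and all the groups $\kappa^j(X)$ vanish. So $d>p$.

Conversely, let $d>p$ and $p\le j\le d$. Write $j=j_0+m$, with $j_0\in\{p,p+1\}$ and $0\le m\le d-p-1$. Propositions \ref{degree-p}, \ref{top-degree} and \ref{threefold} provide a smooth projective $X$ of dimension $p+1$ with $\kappa^{j_0}(X)\ne0$. If $C$ is an elliptic curve, then $\kappa^j(X\times C^{d-p-1})\ne0$ by Lemma \ref{products}. This proves (1), and also (2) when $p=2$.

Finally, let $p$ be odd and let $X$ be as in Proposition \ref{odd-CY}. By Lemma \ref{products}, the group $\kappa^j(X\times C^{d-d_0})$ is nonzero for $p\le j\le p+d-d_0$ and for $d_0\le j\le d$. When $d\ge2d_0$, these two ranges cover all $j$ with $p\le j\le d$.
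\end{proof}

\section{Applications to liftability}\label{apps}

\begin{proof}[Proof of Corollary \ref{lifts}]
For (1), let $I$ be the kernel of $A\to R$. Then $A$ is the fibre product of the zero derivation and a derivation $\delta\colon R\to R\oplus I[1]$. The obstruction to lifting $X$ is the class of the base change along $\delta$,
\[\ob(X)=[\delta^*X]\in\pi_0\Def_X(I[1])=\Ext^2(\rL_X,\OO_X\otimes I).\]
Suppose that $\QC(X)$ lifts to an $A$-linear $\infty$-category $\mathcal C$. Then $\theta(\delta^*X)$ and the trivial deformation of $\QC(X)$ are both obtained from $\mathcal C$ by base change along $A\to R\oplus I[1]$, so they are equivalent. By Proposition \ref{identification}, $\ob(X)$ lies in $\kappa^2(X,\OO_X\otimes I)$. The sheaf $\OO_X\otimes I$ is discrete because $X$ is flat. Proposition \ref{bound} therefore gives $2\ob(X)=0$.

For (2), write $W=W(k)$. The square-zero extension $W_{2m-1}(k)\to W_m(k)$ maps to the square-zero extension $W_{2m-2}(k)\to W_{m-1}(k)$. On kernels, this is the natural map
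\[2^mW/2^{2m-1}W\longrightarrow2^{m-1}W/2^{2m-2}W,\]
which is twice an isomorphism. By functoriality of obstruction classes, the obstruction to lifting $X\otimes_RW_{m-1}(k)$ to $W_{2m-2}(k)$ corresponds under this isomorphism to $2\ob(X)$. It vanishes by (1).
\end{proof}

\end{document}
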